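# A short proof of the Pitman efficiency bounds for optimal-transport rank tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deb, Bhattacharya and Sen gave Chernoff–Savage and Hodges–Lehmann lower bounds for the efficiency of optimal-transport rank tests relative to Hotelling's test. We give a short, self-contained proof. Their three Chernoff–Savage bounds follow from one inequality, proved by Fenchel–Young, integration by parts and Cauchy–Schwarz. This inequality needs no formula for the transport map, so it also closes a gap in the original treatment of elliptical laws. One clause of the original theorem, a dimension-dependent refinement of the constant 0.648, is false as stated. We give a counterexample and prove the clause for spherical laws.

## 1. The theorem

### Setting

Let $X$ have density $f$ on $\mathbb R^d$, mean zero and covariance $\Sigma$. Centering loses no generality. When a variance is infinite, [1] assigns efficiency $+\infty$, so we take $\Sigma$ finite.

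We observe independent vectors $Y_1,\dots,Y_N$. The first $m$ have density $f$, and the other $n=N-m$ have density $f(\cdot-h/\sqrt N)$. We assume $m/N\to\lambda\in(0,1)$. The null hypothesis is $h=0$.

There are three tests. Each is specified by a reference law $\nu$ and a score $J$ with $\operatorname{Cov}_\nu J=\tau^2I$.

* **Gaussian test:** $\nu=N(0,I)$ and $J(z)=z$. Here $\tau^2=1$.
* **Cube test:** $\nu=\mathrm{Unif}[0,1]^d$ and $J(z)=z$, or else $\nu=N(0,I)$ and $J(z)=(\Phi(z_i))_{i\le d}$. Here $\tau^2=1/12$.
* **Ball test:** $\nu$ is the law of $U\Theta$, with $U$ and $\Theta$ independent and uniform on $[0,1]$ and on the unit sphere, and $J(z)=z$. Here $\tau^2=1/(3d)$.

Fix grids of $N$ points whose empirical measures satisfy
$$\nu_N\Rightarrow\nu,\qquad \limsup_N\int|J|^2\,d\nu_N\le\int|J|^2\,d\nu. \tag{1}$$
The ranks $\hat Z_1,\dots,\hat Z_N$ are the ordering of the grid that minimizes $\sum_k|Y_k-\hat Z_k|^2$, with ties broken uniformly at random. The test statistic is
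$$T_N=\tau^{-2}\Big|\sum_k a_kJ(\hat Z_k)\Big|^2,\qquad 
a_k=\begin{cases}-\sqrt{n/(mN)},&k\le m,\\ \sqrt{m/(nN)},&k>m.\end{cases}$$

Let $R=\nabla\varphi$, with $\varphi$ convex, transport the law of $X$ to $\nu$. Put $Z=R(X)$ and $s=-\nabla f/f$. For $h\neq0$ define
$$A=E\big[J(Z)s(X)^\top\big],\qquad \mathcal E(h)=\frac{|Ah|^2}{\tau^2\,h^\top\Sigma^{-1}h}. \tag{2}$$

As in [1], the statistical assumption is that the location family of $f$ is differentiable in quadratic mean (QMD). This implies $f\in W^{1,1}$ and $E|s(X)|^2<\infty$.

We prove the inequalities under the weaker assumptions $f\in W^{1,1}$ and $E|J(Z)||s(X)|<\infty$. These admit the extremal densities in (b) and (d) below, which have infinite Fisher information. For those densities, equality refers to formula (2), as it does in [1].

**Theorem 1.** Under QMD, the Pitman efficiency of $T_N$ relative to Hotelling's test is $\mathcal E(h)$. The following bounds hold for every $d\ge1$ and $h\ne0$.

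**(a)** If $X$ is elliptical, has independent components, or is an orthogonal image of a vector with independent components, the Gaussian test has $\mathcal E(h)\ge1$. Equality holds for all $h$ if and only if $X$ is Gaussian.

**(b)** If $X$ has independent components, the cube test has $\mathcal E(h)\ge108/125=0.864$. Equality holds for all $h$ if and only if each component has, up to scale, the density $\frac34(1-x^2)_+$.

**(c)** If $X$ is elliptical, the ball test has $\mathcal E(h)\ge81/125=0.648$.

**(d)** Put $p=(1+\sqrt{2d-1})/2$. If $X$ is spherical, the ball test has
$$\mathcal E(h)\ge c_d:=\frac{324\,p^5}{125\,d^2(p+2)}=\frac{81}{500}\,\frac{(\sqrt{2d-1}+1)^5}{d^2(\sqrt{2d-1}+5)}.$$
Equality holds if and only if $|X|$ has, up to scale, the distribution function
$$K(r)=\frac{3r^p-pr^3}{3-p}\quad(0\le r\le1),\qquad K(r)=1\quad(r\ge1).$$
For $p=3$, read the first expression as its limit $r^3(1-3\log r)$.

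This is the main result of [1], namely Theorems 3.4, 3.5 and B.1 of the arXiv text, with one change. Theorem 3.5(1) there asserts the constant $c_d$ for all elliptical laws. That assertion is false.

**Proposition 2.** For every sufficiently large $d$, there is an elliptical law, satisfying QMD and having all moments, for which the ball test has $\mathcal E(e_d)<c_d$.

### Previous work

For $d=1$, the bounds are due to Hodges and Lehmann [2] and Chernoff and Savage [3]. Gastwirth and Wolff [4] gave an elementary proof of the latter. For Mahalanobis ranks under elliptical laws, Hallin and Paindaveine [5] obtained the constants $1$ and $c_d$ by variational methods. Paindaveine [6] then gave an elementary proof for the constant $1$. Related bounds for transport-based tests of symmetry and independence appear in [7, 8].

The only proof I know for the present tests is that of [1]. It derives (2) from a general convergence theorem for functionals of ranks and a permutation-moment expansion. It then writes down the transport map for each family, computes the efficiency, and invokes four extremal results from [2, 4, 5, 6].

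Its elliptical case has a gap. Lemma C.2 of [1] takes the transport map to have the form $\gamma(r)\Sigma^{-1/2}x$, where $r=|\Sigma^{-1/2}x|$. The Jacobian of this map is
$$\gamma(r)\Sigma^{-1/2}+r^{-1}\gamma'(r)\,(\Sigma^{-1/2}x)(\Sigma^{-1}x)^\top .$$
It is symmetric only where $\gamma'(r)=0$ or $x$ is an eigenvector of $\Sigma$. So the map is in general not a gradient when $X$ is not spherical.

### What is new

Lemma 4 below runs the Gastwirth–Wolff argument along one coordinate of an arbitrary transport map. Their one-dimensional identity $\varphi''(X)(\varphi^*)''(Z)=1$ becomes an inequality in the direction we need. This proves all cases of (a) together, and a weighted form proves (c). Both are thereby established for non-spherical elliptical laws, which the argument of [1] does not cover.

Parts (b) and (d) follow from one completion of a square, and formula (2) follows from exchangeability. We use no lemma from [1], no earlier efficiency bound, no calculus of variations and no regularity theory for optimal transport.

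Sections 2–4 prove Theorem 1. Section 5 proves Proposition 2, and Section 6 records a further consequence.

### Results quoted

Besides textbook real analysis and probability, we use the following.

**(T)** (McCann [9], Brenier [10].) An absolutely continuous law and any second law on $\mathbb R^d$ have exactly one coupling with cyclically monotone support. It is induced by the a.s. unique gradient of a convex function that transports the first law to the second. If second moments are finite, it is also the unique coupling maximizing $E[X\cdot Z]$. Weak limits of laws with cyclically monotone support have cyclically monotone support.

**(L)** (Le Cam; see [11, Theorem 7.2 and Example 6.7].) Under QMD and the null hypothesis, the log-likelihood ratio of the alternative $h$ is
$$L_N=N^{-1/2}\sum_{k>m}h\cdot s(Y_k)-\tfrac{1-\lambda}{2}E(h\cdot s(X))^2+o_P(1).$$
If $(S_N,L_N)$ has a joint normal limit under the null, then under the alternative the limit of $S_N$ is shifted by its limiting covariance with $L_N$.

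As in [1, 5], the Pitman efficiency of two tests with noncentral $\chi^2_d$ limits is the ratio of their noncentrality parameters.

## 2. The efficiency formula

We combine McCann's compactness argument, also used in [1], with Hájek's classical comparison of a rank statistic with a sum of independent terms.

Work under the null. The empirical law of the pairs $(Y_k,\hat Z_k)$ has cyclically monotone support, and its marginals converge a.s. to the laws of $X$ and $Z$. By tightness and (T), it converges a.s. to the law of $(X,Z)$. The pairs are exchangeable, so taking expectations gives
$$(Y_1,\hat Z_1)\Rightarrow(X,Z),\qquad \hat Z_1\sim\nu_N.$$

Put $D_k=J(\hat Z_k)-J(R(Y_k))$. The gradient of a convex function is continuous a.e., so $D_1\to0$ in probability by the continuous mapping theorem. Apply Fatou's lemma to
$$2|J(\hat Z_1)|^2+2|J(R(Y_1))|^2-|D_1|^2\ge0.$$
By (1), this gives $E|D_1|^2\to0$. Since $\sum a_k=0$ and $\sum a_k^2=1$, exchangeability yields
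$$E\Big|\sum_k a_kD_k\Big|^2=E|D_1|^2-E[D_1\cdot D_2]\le2E|D_1|^2\to0 .$$

We may therefore replace $\hat Z_k$ by $R(Y_k)$ in the statistic. The central limit theorem and (L) then show that, under the alternative,
$$\sum_k a_kJ(\hat Z_k)\Rightarrow N\big(\sqrt{\lambda(1-\lambda)}\,Ah,\ \tau^2I\big).$$

For Hotelling's test, $\sum a_kY_k\Rightarrow N(\sqrt{\lambda(1-\lambda)}\,h,\Sigma)$, and the pooled covariance converges to $\Sigma$. The ratio of the two noncentrality parameters is (2). ∎

## 3. The main inequality and part (a)

For a convex function $u:\mathbb R^d\to(-\infty,\infty]$, derivatives are taken in the interior $\Omega$ of $\{u<\infty\}$. The boundary of this convex set is Lebesgue-null. On each line parallel to $e_i$, the right derivative of $u$ is monotone, so it has a finite derivative $\partial_i^2u\ge0$ almost everywhere. At such points,
$$u(x+te_i)+u(x-te_i)-2u(x)=t^2\,\partial_i^2u(x)+o(t^2).$$

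We need a standard form of integration by parts; compare [12].

**Lemma 3.** Let $0\le q\in W^{1,1}(\mathbb R^d)$ vanish a.e. outside $\Omega$, and suppose $\partial_iu\,\partial_iq$ is integrable on $\Omega$. Then
$$\int_\Omega q\,\partial_i^2u\le-\int_\Omega\partial_iu\,\partial_iq .$$
Equality holds if $\partial_iu$ is locally absolutely continuous on almost every line parallel to $e_i$.

*Proof.* By Fubini's theorem it suffices to work on almost every such line. The line meets $\Omega$ in an interval, on which $q$ is absolutely continuous and tends to $0$ at both ends. In particular $\int q'=0$.

Let $v$ be the right derivative of $u$, and fix a point $c$ in the interval. On each side of $c$, write $q$ as the integral of $q'$ from the endpoint on that side. Fubini's theorem gives
$$\int q\,dv=-\int(v-v(c))\,q'=-\int vq'.$$
Finally, $v'(t)\,dt\le dv$, with equality if $v$ is locally absolutely continuous. ∎

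**Lemma 4.** Suppose $J(z)=z$, and let $\rho$ be the density of $\nu$. Let $w\ge0$ satisfy $w\rho\in W^{1,1}$ and $g:=-\partial_i(w\rho)/\rho\in L^2(\nu)$. Then
$$\Big(E\sqrt{w(Z)}\Big)^2\le A_{ii}\,E[X_i\,g(Z)]\le A_{ii}\sqrt{\Sigma_{ii}\,Eg(Z)^2}. \tag{3}$$

*Proof.* Let $\psi=\varphi^*$ be the Legendre transform. The Fenchel–Young inequality
$$\varphi(x)+\psi(z)\ge x\cdot z$$
is an equality at $(X,Z)$. Since $Z$ has a density, it follows that $X=\nabla\psi(Z)$ a.s.

Apply the inequality at the two points $(X,Z)\pm t(\alpha e_i,e_i)$. Add the results and subtract twice the equality. Dividing by $t^2$ and letting $t\to0$ gives, almost surely,
$$\alpha^2\,\partial_i^2\varphi(X)+\partial_i^2\psi(Z)\ge2\alpha\qquad\text{for all }\alpha\in\mathbb R.$$
Hence
$$\partial_i^2\varphi(X)\;\partial_i^2\psi(Z)\ge1 .$$
Now use Cauchy–Schwarz, followed by Lemma 3 for $(u,q)=(\varphi,f)$ and $(\psi,w\rho)$:
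$$\Big(E\sqrt{w(Z)}\Big)^2\le E\big[\partial_i^2\varphi(X)\big]\,E\big[w(Z)\,\partial_i^2\psi(Z)\big]\le E[Z_is_i(X)]\;E[X_ig(Z)].$$
This is the first inequality in (3). The second is Cauchy–Schwarz again. ∎

### Reduction to coordinates

In every case of Theorem 1, we can take both $A$ and $\Sigma$ diagonal.

If $X$ has independent components and $\nu$ is a product law, then $R$ acts coordinatewise, by uniqueness in (T). Thus $J_i(Z)$ depends only on $X_i$. Also $s_j(X)$ depends only on $X_j$ and has mean zero. Hence $A_{ij}=0$ for $i\ne j$.

For the Gaussian and ball tests, $\nu$ is invariant under every orthogonal matrix $O$. By uniqueness, replacing $X$ by $OX$ replaces $Z$ by $OZ$, and so replaces $A$ by $OAO^\top$. We may therefore choose any orthonormal coordinates. This handles orthogonal images of independent components. For an elliptical law, choose its principal axes. Every coordinate reflection then preserves the law, so $A$ commutes with all these reflections and is diagonal.

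In these coordinates, (2) is a weighted average:
$$\mathcal E(h)=\frac{\sum_i(h_i^2/\Sigma_{ii})\,\mathcal E_i}{\sum_i h_i^2/\Sigma_{ii}},\qquad \mathcal E_i=\frac{A_{ii}^2\Sigma_{ii}}{\tau^2}. \tag{4}$$
It remains to bound each $\mathcal E_i$.

### Proof of (a)

Take $w=1$ in Lemma 4, so that $g(z)=z_i$. Then
$$1\le A_{ii}\,E[X_iZ_i]\le A_{ii}\sqrt{\Sigma_{ii}},$$
and therefore $\mathcal E_i\ge1$.

If $\mathcal E(h)=1$ and $h_i\neq0$, then equality in Cauchy–Schwarz gives $X_i=\sqrt{\Sigma_{ii}}\,Z_i$, so $X_i$ is Gaussian. For independent components, equality for all $h$ thus makes $X$ Gaussian. For an elliptical law a single $h$ suffices: the characteristic function depends only on $\xi^\top\Sigma\xi$, so one marginal determines it.

Conversely, if $X$ is Gaussian, then $R(x)=\Sigma^{-1/2}x$ and $A=\Sigma^{-1/2}$, so $\mathcal E\equiv1$. ∎

## 4. The Hodges–Lehmann bounds

### Proof of (c)

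For $d=1$, elliptical laws are spherical, and (d) below gives $c_1=108/125$.

Let $d\ge2$. Here $\rho(z)\propto|z|^{1-d}$ on the unit ball. For a radial weight $w(r)$, Lemma 4 gives
$$\mathcal E_i\ge\frac{3d^2\big(\int_0^1\sqrt w\,dr\big)^4}{\int_0^1\big((d-1)w/r-w'\big)^2\,dr}. \tag{5}$$

For $d=2$, take $w=r-r^2$. Then $w\rho\propto(1-|z|)_+$ lies in $W^{1,1}$, and the right side of (5) is $36(\pi/8)^4>0.85$.

For $d\ge3$, put $b=d-7/3$ and take $w=r^{4/3}(1-r^b)$. Then $w\rho\propto(|z|^{-b}-1)_+$ lies in $W^{1,1}$, because $b+1<d$. Also $(d-1)w/r-w'=br^{1/3}$, so the denominator in (5) is $3b^2/5$.

For the numerator, put $\kappa=5/(3b)$ and substitute $t=r^{5/3}$:
$$\int_0^1\sqrt w\,dr=\frac35\int_0^1\sqrt{1-t^{1/\kappa}}\,dt=\frac35\int_0^1(1-y^2)^\kappa\,dy .$$
The last two integrals are both the area of $\{t,y\ge0:\ t^{1/\kappa}+y^2\le1\}$.

A centered square has no more standard Gaussian measure than the centered disc of the same area. This is Pólya's inequality $1-\operatorname{erf}(x)^2\ge e^{-4x^2/\pi}$ [13]. Substituting $y=\operatorname{erf}x$ gives
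$$\int_0^1(1-y^2)^\kappa\,dy\ge\frac2{\sqrt\pi}\int_0^\infty e^{-(1+4\kappa/\pi)x^2}dx=\sqrt{\frac{b}{b+20/(3\pi)}}\ge\sqrt{\frac bd},$$
since $20<7\pi$. Thus (5) yields $\mathcal E_i\ge5(3/5)^4=81/125$. ∎

### Proof of (b) and (d)

Both parts follow from the radial inequality of [5]. We prove it by completing a square, in the manner of [2].

Note that $p(p-1)=(d-1)/2$. For absolutely continuous distribution functions on $(0,\infty)$ and their differences, define the positive definite form
$$B(H,G)=\int_0^\infty\Big(H'G'+p(p-1)\frac{HG}{r^2}\Big)dr .$$

**Lemma 5.** Every such distribution function $H$ with finite second moment satisfies
$$\frac3{d^2}\,B(H,H)^2\int r^2\,dH\ge c_d .$$
Equality holds exactly for the rescalings of $K$.

*Proof.* We may assume $B(H,H)<\infty$. The left side is scale invariant, so normalize
$$\int r^2\,dH=\int r^2\,dK=\frac{3p}{5(p+2)}.$$
By Fubini's theorem, $B(H,K)=\int k\,dH$, where
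$$k(r)=K'(r)+p(p-1)\int_r^\infty K(t)\,t^{-2}\,dt .$$
The function $k$ is continuous, since $K'(1)=0$. On $[1,\infty)$ it equals $p(p-1)/r$. On $(0,1)$,
$$k'=K''-p(p-1)K/r^2=-p(p+2)\,r .$$
So on $(0,1]$, $k$ agrees with the parabola
$$P(r)=p(p-1)+\tfrac12p(p+2)(1-r^2).$$
For $r>1$ we have $k'\ge P'$, and hence $k\ge P$. The normalization now gives
$$B(H,K)\ge\int P\,dH=\int P\,dK=B(K,K)=\tfrac65p^2 .$$
Consequently
$$B(H,H)\ge\tfrac65p^2+B(H-K,H-K).$$
This proves the inequality and identifies the equality case. ∎

*Part (b).* Let $F_i$ and $f_i$ be the distribution function and density of $X_i$. Both versions of the cube test have $J_i(Z)=F_i(X_i)$, so
$$A_{ii}=-\int F_if_i'=\int f_i^2 .$$
If $H$ is the distribution function of $|X_i|$, then $\int f_i^2\ge\frac12\int_0^\infty H'^2$, with equality exactly when $f_i$ is even. Lemma 5 with $d=p=1$ gives
$$\mathcal E_i=12A_{ii}^2\Sigma_{ii}\ge c_1=108/125.$$
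Equality holds exactly when $f_i$ is a rescaling of $\frac34(1-x^2)_+$. Now apply (4). ∎

*Part (d).* Let $H$ be the distribution function of $|X|$. The convex function $\varphi(x)=\int_0^{|x|}H$ has gradient $H(|x|)x/|x|$, which transports the law of $X$ to $\nu$. This gradient is locally absolutely continuous on almost every line, so Lemma 3 holds with equality:
$$\operatorname{tr}A=E\,\Delta\varphi(X)=\int_0^\infty\Big(H'+(d-1)\frac Hr\Big)H'\,dr=B(H,H).$$
The last step uses $\int2HH'/r=\int H^2/r^2$, which is Tonelli's theorem.

By symmetry, $A$ and $\Sigma$ are multiples of the identity. Thus $\mathcal E(h)=3d^{-2}B(H,H)^2E|X|^2$, and Lemma 5 applies. ∎

This completes the proof of Theorem 1.

## 5. Proof of Proposition 2

We flatten a nearly extremal spherical law along one axis. For $x\in\mathbb R^d$, write $x'=(x_1,\dots,x_{d-1})$. All $O(\cdot)$ terms refer to $d\to\infty$.

**The law.** Put $\delta=d^{-2/3}$. Let $V$ be independent of $\Theta$, with density
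$$q(v)=\exp\big(-(v-1+\delta)_+/\delta\big)\le1,\qquad v>0.$$
The vector $W=V^{1/3}\Theta$ has density proportional to $|x|^{3-d}q(|x|^3)$. Its location score is
$$\sigma(W)=\chi\,\Theta/|W|,\qquad \chi=d-3+3\delta^{-1}V\,\mathbf 1\{V>1-\delta\}.$$
All moments of $W$ are finite, and $E|\sigma(W)|^2<\infty$. The square root of its density lies in $W^{1,2}$, so QMD holds.

For each fixed $j\ge0$, we have $E[V^j;\,V>1-\delta]=\delta+O(\delta^2)$. Hence
$$E|W|^2=\tfrac35(1-\delta)^{5/3}+\delta+O(\delta^2)=\tfrac35+O(d^{-4/3}), \tag{6}$$
and
$$E[\chi^2|W|^2]=(d-3)^2E|W|^2+6d+O(d^{2/3})=\tfrac35d^2\Big(1+\frac4d+O(d^{-4/3})\Big). \tag{7}$$

Let $X^\varepsilon=(W',\varepsilon W_d)$, which is elliptical, and let $Z^\varepsilon$ be its image under the transport map to $\nu$. By (4), the efficiency in direction $e_d$ is
$$\mathcal E^\varepsilon=3\,E|W|^2\,\big(E[Z_d^\varepsilon\,\sigma_d(W)]\big)^2 .$$

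**The limit $\varepsilon\to0$, with $d$ fixed.** Choose a sequence $\varepsilon\to0$ along which $(W,Z^\varepsilon)$ converges in law to a pair $(W,Z)$. The marginal laws are fixed, the vectors $W,\sigma(W),Z^\varepsilon$ are square integrable, and $\sigma$ is continuous a.e. By uniform integrability, $E[Z^\varepsilon W^\top]$ and $E[Z^\varepsilon\sigma(W)^\top]$ converge to the corresponding expectations for $(W,Z)$.

By (T), the coupling $(W,Z^\varepsilon)$ maximizes $E[W'\cdot Z'+\varepsilon W_dZ_d]$. The limit therefore maximizes $E[W'\cdot Z']$. Every coupling of the laws of $W'$ and $Z'$ extends to a coupling of the full laws, so $(W',Z')$ is an optimal coupling in $\mathbb R^{d-1}$.

Both its marginals are spherical, so by (T) it is the monotone radial coupling. Thus $G(|Z'|)=F(|W'|)$, where $G$ and $F$ are the distribution functions of $|Z'|$ and $|W'|$.

Put $c=|\Theta'|$. Since $|Z'|\le|Z|$, we have $G(t)\ge t$ on $[0,1]$. Since $q\le1$, we have $F(t)=\Pr(V\le t^3c^{-3})\le t^3Ec^{-3}$. Therefore
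$$|Z'|\le|W'|^3\,Ec^{-3}\quad\text{a.s.}$$
Cauchy–Schwarz now gives
$$\begin{aligned}
\big(E[Z_d\sigma_d(W)]\big)^2&\le E\big[Z_d^2|Z'|^{-4/3}\big]\;E\big[\sigma_d(W)^2|Z'|^{4/3}\big]\\
&\le\tfrac35\,E[\Theta_d^2c^{-4/3}]\;(Ec^{-3})^{4/3}\;E[\chi^2|W|^2]\;E[\Theta_d^2c^4].
\end{aligned} \tag{8}$$

**Large $d$.** We have $c^2=1-\Theta_d^2$ and $\Theta_d^2\sim\mathrm{Beta}(\frac12,\frac{d-1}2)$. For fixed real $j$, it follows that
$$Ec^j=1-\frac j{2d}+O(d^{-2}),\qquad d\,E[\Theta_d^2c^j]=1-\frac{3j}{2d}+O(d^{-2}).$$
Combining these with (6)–(8) gives, along the chosen sequence,
$$\lim\mathcal E^\varepsilon\le\frac{81}{125}\Big(1+\frac{2+2+4-6}d+O(d^{-4/3})\Big)=\frac{81}{125}\Big(1+\frac2d+O(d^{-4/3})\Big).$$

On the other hand, $d=2p^2-2p+1$, so
$$c_d=\frac{81}{125}\cdot\frac{4p^5}{4p^5-8p^3+12p^2-7p+2}=\frac{81}{125}\Big(1+\frac4d+O(d^{-3/2})\Big).$$
For every sufficiently large $d$, some $\varepsilon>0$ therefore has $\mathcal E^\varepsilon<c_d$. ∎

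## 6. A consequence for whitened data

Lemma 4 makes no structural assumption on $X$. This gives a stronger result if the data are whitened before ranking, a device discussed in [14].

**Corollary 6.** Assume QMD. Let $S$ be the sample covariance of all $N$ observations, ignoring the sample labels, and compute the ranks from $S^{-1/2}Y_k$. The tests remain exactly distribution-free. The Gaussian test then has efficiency at least $1$ for every law with finite covariance. The ball test has efficiency at least $c_d$ for every elliptical law with finite covariance.

*Proof.* The matrix $S$ is a symmetric function of the observations. Under the null, the pairs $(Y_k,\hat Z_k)$ therefore remain exchangeable, so the ranks are a uniformly random ordering of the grid.

Put $\tilde X=\Sigma^{-1/2}X$, and let $\tilde R$ be its transport map. Since $S\to\Sigma$ a.s., the first step of Section 2 and Slutsky's lemma give
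$$(\Sigma^{-1/2}Y_1,\hat Z_1)\Rightarrow(\tilde X,\tilde R(\tilde X)).$$
The rest of Section 2 is unchanged. The efficiency is thus (2), computed for $\tilde X$ in the direction $\Sigma^{-1/2}h$.

For the Gaussian test, rotate this direction to $e_1$. Since $\tilde X$ has covariance $I$, the efficiency is $|Ae_1|^2\ge A_{11}^2\ge1$, by Lemma 4 with $w=1$. For the ball test and an elliptical law, $\tilde X$ is spherical and Theorem 1(d) applies. ∎
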